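\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\title{Convex Hypersurfaces and Curvature Decay of Nonnegatively Curved K\"{a}hler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen and Zhu used the Ricci flow to prove that a complete noncompact K\"{a}hler manifold with bounded nonnegative curvature operator and maximal volume growth has quadratic curvature decay on average. We give a short proof of this theorem from the classical Gauss--Bonnet--Chern formula. The volume growth yields an explicit strictly convex function, and the formula is applied once, to a convex sphere in the product of the manifold with a line.
\end{abstract}

\section{Introduction}

The subject of this paper is the effect of volume growth on the curvature of a complete noncompact K\"{a}hler manifold. Suppose the holomorphic bisectional curvature is nonnegative and the volume growth is Euclidean. In complex dimension at least two, the gap theorem of Mok, Siu and Yau \cite{MSY} says that faster than quadratic curvature decay forces flatness. Yau \cite{Y} expected that quadratic decay always holds on average. Chen, Tang and Zhu \cite{CTZ} treated complex surfaces under additional hypotheses, and Chen and Zhu then proved the following result in all dimensions (Theorem 3 in \cite{CZ}). Here $R$ denotes the scalar curvature.

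\vskip 0.3cm
\noindent{\bf Theorem 1} (Chen--Zhu) {\it Let $M$ be a complete noncompact K\"{a}hler manifold of complex dimension $n$ whose curvature operator is bounded and nonnegative. Assume that for some $x_0\in M$ and $c_1>0$,
\begin{equation*}
\Vol(B(x_0,r))\geq c_1r^{2n}\quad\mbox{for all } r>0. \tag{$*$}
\end{equation*}
Then there are positive constants $c_2$ and $c_3$ such that, for all $x\in M$ and $r>0$,
$$
\int_{B(x,r)}\frac{R(y)}{d(x,y)^{2n-2}}\,dy\leq c_2\log(2+r)
$$
and
$$
\frac1{\Vol(B(x_0,r))}\int_{B(x_0,r)}R(y)\,dy\leq c_3\frac{\log(2+r)}{r^2}.
$$}

This is the theorem to which most of \cite{CZ} is devoted. Its proof there evolves the metric by the Ricci flow, excludes two types of singularities by repeated blow-up and dimension reduction, and converts decay in time into decay in space. The other two theorems of \cite{CZ}, which concern bisectional curvature and have short proofs, are neither used nor reproved here. We derive Theorem 1 from the following Riemannian estimate.

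\vskip 0.3cm
\noindent{\bf Theorem 2} {\it Let $M$ be a complete Riemannian manifold of real dimension $2n$ which has nonnegative curvature operator and satisfies $(*)$. Then
$$
\int_{B(x,r)}R(y)\,dy\leq C(n)\,c_1^{4-4n}\,r^{2n-2}\quad\mbox{for all } x\in M,\ r>0,
$$
where $C(n)$ depends only on $n$.}
\vskip 0.3cm

The contribution of this paper is the proof, since bounds of this order are known under weaker assumptions. For K\"{a}hler manifolds with bounded nonnegative bisectional curvature and maximal volume growth, Ni \cite{N} obtained one by studying ancient solutions of the K\"{a}hler--Ricci flow. The work of Liu \cite{Liu} on Gromov--Hausdorff limits and holomorphic functions removed the curvature bound. Petrunin \cite{Pet} proved the estimate for nonnegative sectional curvature, with no volume assumption, by an induction on dimension involving limits of Alexandrov spaces. Li \cite{Li} has developed Petrunin's approach using coverings by almost conical annuli. For a fixed center, Xu \cite{X} showed that the normalized integral has a finite limit as $r\to\infty$, by an almost monotonicity formula on level sets. Our argument does not reach the generality of these results. In return it needs no flow, no limit space, no covering and no induction.

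The idea is to work on a closed manifold. Averaging exponentials of distance functions gives a strictly convex exhaustion function $f$, with uniform estimates on a prescribed unit ball. A level set of $f(y)+t^2/2$ in $M\times\mathbb{R}$ is then a sphere. Its Gauss--Bonnet integrand is nonnegative everywhere, and over the prescribed ball it dominates a fixed multiple of $R$. The sphere may be very large, but its Euler characteristic is $2$, and this bounds the integral of $R$ over the ball.

The closest earlier arguments are those of Ge, Li and Li \cite{GLL} and of Xu \cite{X}, who used the Gauss--Bonnet--Chern formula to bound the total scalar curvature of a closed manifold whose curvature operator is at least the identity. Lemma 3.1 below is a version of their pointwise inequality, and the positivity behind it is classical (see \cite{BK}). The Gauss--Bonnet integral of open nonnegatively curved manifolds was studied by Poor \cite{Po}, and closed convex hypersurfaces in $M\times\mathbb{R}$ were used by Cabezas-Rivas and Wilking \cite{CW} to construct Ricci flows. Gaining strict convexity by averaging functions of distance is a local device of Perelman \cite{Per}; see also \cite{PS} for averages of Busemann functions on manifolds without focal points. What we add is a global form of this device under $(*)$, and the observation that it reduces the estimate on every ball to a computation on a sphere.

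The paper has four sections. The convex function is constructed in Section 2. Theorem 2 is proved in Section 3, and Theorem 1 is deduced from it in Section 4.

\section{The Convex Exhaustion Function}

We begin with the standard smoothing theorem for convex functions (see Section 2 of \cite{GW}). Convex always means convex along geodesics.

\begin{Lemma} {\rm (Greene--Wu \cite{GW})} Let $F$ and $\eta$ be continuous functions on a Riemannian manifold $(M,g)$. Suppose that for each $p\in M$ there is a number $\lambda>\eta(p)$ such that $F-\frac{\lambda}{2}d(p,\cdot)^2$ is convex near $p$. Then there is a smooth function $\tilde F$ on $M$ with $|\tilde F-F|\leq1$ and $\nabla^2\tilde F\geq\eta g$.
\end{Lemma}

The next lemma is the only place in the proof of Theorem 2 where the volume growth is used.

\begin{Lemma} Let $(M,g)$ be a complete Riemannian manifold of dimension $m=2n$ which has nonnegative sectional curvature and satisfies $(*)$. Put $\kappa=4^{-m-3}c_1^2$. For each $x\in M$ there is a smooth function $f\geq0$ with compact sublevel sets such that $\nabla^2f>0$ on $M$ and
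\begin{equation}\label{f}
f\leq17,\qquad|\nabla f|\leq17,\qquad\nabla^2f\geq\kappa g\qquad\mbox{on } B(x,1).
\end{equation}
\end{Lemma}

\noindent{\sc Proof.}\quad For $z\in M$ let $b_z(y)=d(x,z)-d(y,z)$. Define
$$
u_\rho(y)=\frac1{\Vol(B(x_0,\rho))}\int_{B(x_0,\rho)}e^{b_z(y)}\,dz,
$$
$$
u(y)=\limsup_{\rho\to\infty}u_\rho(y),\qquad\beta(y)=\limsup_{d(x,z)\to\infty}e^{b_z(y)}.
$$
Each $b_z$ is $1$-Lipschitz and vanishes at $x$, so the same holds for $\log u$ and $\log\beta$. We shall show that $u$ is strictly convex and that $\beta$ is a convex exhaustion function, and then smooth their sum.

Let $\gamma$ be a unit speed geodesic with $\gamma(0)=y$ and $\gamma'(0)=v$. For $z\neq y$ put $\ell=d(y,z)$, and let $w_z$ be the unit initial vector of a minimizing geodesic from $y$ to $z$. This vector is unique for almost every $z$. By Toponogov's hinge comparison,
$$
d(\gamma(t),z)\leq\frac{\ell^2+d(\gamma(t),z)^2}{2\ell}\leq\ell-t\langle v,w_z\rangle+\frac{t^2}{2\ell}.
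$$
Since $e^s+e^{-s}\geq2+s^2$, it follows that
\begin{equation}\label{basic}
e^{b_z(\gamma(t))}+e^{b_z(\gamma(-t))}\geq e^{-t^2/(2\ell)}\,e^{b_z(y)}\left(2+t^2\langle v,w_z\rangle^2\right).
\end{equation}

We claim that the vectors $w_z$ cannot concentrate near the hyperplane $v^\perp$. Put $\delta=2^{-m-1}c_1$ and $\rho'=\rho+d(x_0,y)$. If $z\in B(x_0,\rho)$ and $|\langle v,w_z\rangle|\leq\delta$, then $z=\exp_y(\ell w_z)$ with $\ell w_z$ in the slab
$$
\{\xi\in T_yM\ :\ |\xi|\leq\rho',\ |\langle v,\xi\rangle|\leq\delta\rho'\}.
$$
By Bishop's comparison, the Jacobian of $\exp_y$ is at most $1$ along minimizing geodesics. So these points $z$ fill a volume of at most $\delta(2\rho')^m=\frac12c_1(\rho')^m$. Comparing with $(*)$, we get
\begin{equation}\label{spread}
\liminf_{\rho\to\infty}\frac1{\Vol(B(x_0,\rho))}\int_{B(x_0,\rho)}\langle v,w_z\rangle^2\,dz\geq\frac{\delta^2}2.
\end{equation}

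Now fix $t$, average (\ref{basic}) over $z\in B(x_0,\rho)$, and let $\rho\to\infty$ along a sequence for which $u_\rho(y)\to u(y)$. The factor $e^{-t^2/(2\ell)}$ disappears in the limit, because it tends to $1$ as $z$ goes to infinity, the other factors are bounded in $z$, and $M$ has infinite volume. Using (\ref{spread}) and $b_z(y)\geq-d(x,y)$, we obtain
\begin{equation}\label{strict}
u(\gamma(t))+u(\gamma(-t))-2u(y)\geq2\eta(y)t^2,\qquad\mbox{where }\ \eta(y)=\frac{\delta^2}4e^{-d(x,y)}.
\end{equation}

For $\beta$ we follow Cheeger and Gromoll \cite{CG}. Taking the upper limit in $z$ in (\ref{basic}) gives $\beta(\gamma(t))+\beta(\gamma(-t))\geq2\beta(y)$, so $\beta$ is convex. Suppose that the closed set $\{\beta\leq a\}$ is unbounded for some $a\geq1$. By convexity it contains arbitrarily long minimizing geodesics from $x$, and hence a ray $\sigma$ from $x$. But $b_{\sigma(s)}(\sigma(t))=t$ for $s\geq t$, so $\beta(\sigma(t))\geq e^t$ for all $t\geq 0$, a contradiction. Thus $\beta$ has compact sublevel sets.

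The function $F=u+\beta$ therefore has compact sublevel sets and also satisfies (\ref{strict}). The Hessian of $\frac12d(p,\cdot)^2$ at $p$ is $g$, so (\ref{strict}) gives the hypothesis of Lemma 2.1 with $\lambda=\frac32\eta(p)$. Let $f=\tilde F+1$. Then $F\leq f\leq F+2$ and $\nabla^2f\geq\eta g>0$ on $M$, and $\eta\geq\kappa$ on $B(x,1)$. On $B(x,2)$ we have $0\leq f\leq2e^2+2<17$. Finally, for $y\in B(x,1)$ and a unit vector $v$ at $y$, convexity gives
$$
\langle\nabla f(y),v\rangle\leq f(\exp_yv)-f(y)\leq17.
$$
This proves (\ref{f}). \hfill$\#$

\section{The Curvature Integral Estimate}

Let us first recall the Gauss--Bonnet integrand. Let $V$ be a Euclidean space of dimension $2n$ with orthonormal coframe $e^1,\dots,e^{2n}$, and write $e^{ij}=e^i\wedge e^j$. We view symmetric bilinear forms on $\bigwedge^2V$ as elements of the commutative algebra $\bigwedge^{\rm even}V^*\otimes\bigwedge^{\rm even}V^*$, whose product is
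$$
(\phi\otimes\psi)(\phi'\otimes\psi')=(\phi\wedge\phi')\otimes(\psi\wedge\psi').
$$
The curvature operator of the unit sphere is $I=\sum_{i<j}e^{ij}\otimes e^{ij}$, and $I^n$ spans the top degree of the algebra. For a symmetric bilinear form $S$ on $\bigwedge^2V$, define the number $P(S)$ by $S^n=P(S)I^n$. The Gauss--Bonnet--Chern formula \cite{Ch} states that a closed oriented Riemannian manifold $\Sigma$ of dimension $2n$, with curvature operator $Rm_\Sigma$, satisfies
\begin{equation}\label{GB}
\int_\Sigma P(Rm_\Sigma)=\frac{\chi(\Sigma)}2\,\Vol(\mathbb{S}^{2n}).
\end{equation}

\begin{Lemma} {\rm (cf. \cite{BK}, \cite{GLL})} Let $S$ and $Q$ be nonnegative symmetric bilinear forms on $\bigwedge^2V$. Then $P(S+Q)\geq0$. If moreover $Q\geq\theta^2I$ for some $\theta>0$, then
$$
P(S+Q)\geq\frac{\theta^{2n-2}}{2n-1}\,\tr S.
$$
\end{Lemma}

\noindent{\sc Proof.}\quad A nonnegative form is a sum of terms $\phi\otimes\phi$. So a product of $n$ nonnegative forms is a sum of terms
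$$
(\phi_1\wedge\cdots\wedge\phi_n)\otimes(\phi_1\wedge\cdots\wedge\phi_n),
$$
each a nonnegative multiple of $I^n$. This proves the first assertion. For the second, expand $(S+\theta^2I+(Q-\theta^2I))^n$ and discard all terms except $n\theta^{2n-2}SI^{n-1}$. For $i<j$ and $k<l$, the product $(e^{ij}\otimes e^{kl})I^{n-1}$ vanishes unless $(i,j)=(k,l)$. The remaining $n(2n-1)$ products are equal by symmetry, and their sum is $I^n$. Hence $nSI^{n-1}=\frac{\tr S}{2n-1}I^n$. \hfill$\#$

\vskip 0.3cm
\noindent{\sc Proof of Theorem 2.}\quad Replacing $g$ by $r^{-2}g$ preserves the hypotheses with the same $c_1$, so we may assume $r=1$. Take $f$ and $\kappa$ from Lemma 2.2. Note that $\kappa\leq1$, since $c_1\leq2^{2n}$ by volume comparison. On the Riemannian product $M\times\mathbb{R}$ set
$$
U(y,t)=f(y)+\frac{t^2}2,\qquad\Sigma=\{U=18\}.
$$
The function $U$ has compact sublevel sets and positive definite Hessian. Hence its only critical point is a nondegenerate minimum, where $U\leq17$. By the Morse lemma and the gradient flow, $\Sigma$ is diffeomorphic to $\mathbb{S}^{2n}$.

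The second fundamental form of $\Sigma$ is the restriction of $\nabla^2U/|\nabla U|$, so the principal curvatures $h_1,\dots,h_{2n}$ are positive. In a principal coframe the Gauss equation reads
$$
Rm_\Sigma=S+Q,\qquad Q=\sum_{i<j}h_ih_j\,e^{ij}\otimes e^{ij},
$$
where $S$ is the curvature operator of $M\times\mathbb{R}$, restricted as a bilinear form to $\bigwedge^2T\Sigma$. Both $S$ and $Q$ are nonnegative. By Lemma 3.1,
\begin{equation}\label{pos}
P(Rm_\Sigma)\geq0\quad\mbox{on }\Sigma.
\end{equation}

Let $\Sigma'\subset\Sigma$ be the graph of $t=\sqrt{36-2f(y)}$ over $B(x,1)$. On $\Sigma'$, the estimates (\ref{f}) give
$$
1\leq t\leq6,\qquad|\nabla U|\leq20,\qquad h_i\geq\frac{\kappa}{20}.
$$
At a point $(y,t)\in\Sigma'$, choose an orthonormal basis $v_1,\dots,v_{2n}$ of $T_yM$ such that $\nabla f$ is a multiple of $v_{2n}$. The unit normal $\nabla U/|\nabla U|$ has the form $\mu v_{2n}+\tau\partial_t$, with $\tau=t/|\nabla U|\geq1/20$. The vectors $v_1,\dots,v_{2n-1},\ \tau v_{2n}-\mu\partial_t$ are then an orthonormal basis of $T\Sigma$. Writing $K_{ij}\geq0$ for the sectional curvature of $M$ on the plane of $v_i$ and $v_j$, we have
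$$
\tr S=\sum_{i<j<2n}K_{ij}+\tau^2\sum_{i<2n}K_{i,2n}\geq\frac{\tau^2}2R(y)\geq\frac{R(y)}{800}.
$$
Thus Lemma 3.1 with $\theta=\kappa/20$ yields
\begin{equation}\label{low}
P(Rm_\Sigma)\geq\frac{(\kappa/20)^{2n-2}}{800(2n-1)}\,R(y)\quad\mbox{on }\Sigma'.
\end{equation}
The projection of $\Sigma'$ onto $B(x,1)$ does not increase volume. Combining (\ref{GB}), (\ref{pos}) and (\ref{low}), we conclude that
$$
\Vol(\mathbb{S}^{2n})=\int_\Sigma P(Rm_\Sigma)\geq\frac{(\kappa/20)^{2n-2}}{800(2n-1)}\int_{B(x,1)}R(y)\,dy.
$$
Since $\kappa=4^{-2n-3}c_1^2$, this is the required estimate. \hfill$\#$

\section{The Quadratic Curvature Decay}

It remains to sum Theorem 2 over dyadic scales. The K\"{a}hler and Riemannian conventions for $R$ differ by a constant factor, which does not affect the statement.

\vskip 0.3cm
\noindent{\sc Proof of Theorem 1.}\quad Let $A=C(n)c_1^{4-4n}$ be the constant in Theorem 2, and fix $x\in M$. Bishop's comparison in polar coordinates gives
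$$
\int_{B(x,1)}\frac{R(y)}{d(x,y)^{2n-2}}\,dy\leq\Vol(\mathbb{S}^{2n-1})\,\Big(\sup_MR\Big)\int_0^1s\,ds=:A_0,
$$
and $A_0$ is finite because the curvature is bounded. For each integer $k\geq1$, Theorem 2 gives
$$
\int_{B(x,2^k)\setminus B(x,2^{k-1})}\frac{R(y)}{d(x,y)^{2n-2}}\,dy\leq\frac{A\,2^{k(2n-2)}}{2^{(k-1)(2n-2)}}=4^{n-1}A.
$$
At most $1+\log_2(2+r)$ of these annuli meet $B(x,r)$, and $\log_2(2+r)\geq1$. Therefore
$$
\int_{B(x,r)}\frac{R(y)}{d(x,y)^{2n-2}}\,dy\leq\left(A_0+2\cdot4^{n-1}A\right)\log_2(2+r).
$$
The constant is independent of $x$ and $r$, so this is the first estimate. By Theorem 2 and $(*)$ we also have
\begin{equation}\label{avg}
\frac1{\Vol(B(x_0,r))}\int_{B(x_0,r)}R(y)\,dy\leq\frac A{c_1r^2},
\end{equation}
which implies the second estimate with $c_3=A/(c_1\log2)$. \hfill$\#$

\vskip 0.3cm
\noindent{\bf Remark 4.1} By (\ref{avg}), the logarithm is not needed in the second estimate of Theorem 1. For $n\geq2$ it is needed in the first. Indeed, let $M$ be the product of $\mathbb{C}^{n-1}$ and a convex circular cone in $\mathbb{R}^3$ with its vertex smoothly rounded off. Then $\int_{B(x,s)}R\geq cs^{2n-2}$ for some $c>0$ and all large $s$. The first integral in Theorem 1 is at least $(2n-2)\int_0^rs^{1-2n}\big(\int_{B(x,s)}R\big)\,ds$, which grows like $\log r$.

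\begin{thebibliography}{99}
\bibitem{BK} J.-P. Bourguignon and H. Karcher, Curvature operators: pinching estimates and geometric examples, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 11} (1978), 71--92.
\bibitem{CW} E. Cabezas-Rivas and B. Wilking, How to produce a Ricci flow via Cheeger--Gromoll exhaustion, {\it J. Eur. Math. Soc.} {\bf 17} (2015), 3153--3194.
\bibitem{CG} J. Cheeger and D. Gromoll, On the structure of complete manifolds of nonnegative curvature, {\it Ann. of Math.} {\bf 96} (1972), 413--443.
\bibitem{CTZ} B.-L. Chen, S.-H. Tang and X.-P. Zhu, A uniformization theorem of complete noncompact K\"{a}hler surfaces with positive bisectional curvature, arXiv:math/0211372.
\bibitem{CZ} B.-L. Chen and X.-P. Zhu, Volume growth and curvature decay of positively curved K\"{a}hler manifolds, {\it Pure Appl. Math. Q.} {\bf 1} (2005), 68--108; arXiv:math/0211374.
\bibitem{Ch} S.-S. Chern, A simple intrinsic proof of the Gauss--Bonnet formula for closed Riemannian manifolds, {\it Ann. of Math.} {\bf 45} (1944), 747--752.
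\bibitem{GLL} J. Ge, C. Li and R. Li, Total scalar curvature under a curvature operator lower bound, arXiv:2609.19851.
\bibitem{GW} R. E. Greene and H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 12} (1979), 47--84.
\bibitem{Li} N. Li, Bounding curvature measure on manifolds with singularities, arXiv:2606.08887.
\bibitem{Liu} G. Liu, Gromov--Hausdorff limits of K\"{a}hler manifolds and the finite generation conjecture, {\it Ann. of Math.} {\bf 184} (2016), 775--815.
\bibitem{MSY} N. Mok, Y.-T. Siu and S.-T. Yau, The Poincar\'e--Lelong equation on complete K\"{a}hler manifolds, {\it Compositio Math.} {\bf 44} (1981), 183--218.
\bibitem{N} L. Ni, Ancient solutions to K\"{a}hler--Ricci flow, {\it Math. Res. Lett.} {\bf 12} (2005), 633--653.
\bibitem{PS} A. Parthasarathy and B. Sivashankar, Convexity on manifolds without focal points and applications, arXiv:2503.22185.
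\bibitem{Per} G. Perelman, Elements of Morse theory on Aleksandrov spaces, {\it St. Petersburg Math. J.} {\bf 5} (1994), 205--213.
\bibitem{Pet} A. Petrunin, An upper bound for the curvature integral, {\it St. Petersburg Math. J.} {\bf 20} (2009), 255--265.
\bibitem{Po} W. A. Poor, Some results on nonnegatively curved manifolds, {\it J. Differential Geom.} {\bf 9} (1974), 583--600.
\bibitem{X} G. Xu, Integral of scalar curvature: sharp asymptotic bounds and rigidity, arXiv:2609.26357.
\bibitem{Y} S.-T. Yau, A review of complex differential geometry, {\it Proc. Sympos. Pure Math.} {\bf 52}, Part 2 (1991), 619--625.
\end{thebibliography}
\end{document}
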